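\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\noindent{\em Proof.\/ }}
\newcommand{\qed}{\hfill$\Box$\par\vspace{2mm}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}
\title{\Large\bf Extremal solutions of an Aronsson equation:
an elementary proof of Yu's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the problem
$$
\begin{cases}
\Delta_{\infty}u=|Du|^2 & \text{in $\Omega\subset\R^n$},\\
u=g & \text{on $\partial\Omega$}
\end{cases}
$$
need not be unique. Yu showed that the largest one is the unique
absolute minimizer for $H(p,z)=\frac12|p|^2-z$, and that the smallest
one is the continuum value function of a tug-of-war game. We give a
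short, self-contained proof. From the theory of viscosity solutions it
uses only the definition. The main step compares second differences
of maxima over three concentric balls, in the spirit of
Armstrong--Smart [AS1].
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^n$ is bounded and open,
$g\in W^{1,\infty}(\Omega)$, and
$\Delta_\infty u=Du\cdot D^2u\,Du$. Peres, Schramm, Sheffield and
Wilson [PSSW] studied the tug-of-war game with a continuous terminal
payoff $g$ and a constant running payoff. Suitably normalized, its
values converge, as the step size shrinks, to the unique viscosity
solution of
\begin{equation}\label{game}
\frac{\Delta_\infty u}{|Du|^2}=1\quad\text{in $\Omega$},\qquad
u=g\quad\text{on $\partial\Omega$}.
\end{equation}
As in [Y], the term {\it continuum value function} means a viscosity
solution of (\ref{game}). If a test function touches from above
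(below) with zero gradient, the quotient is read as the largest
(smallest) eigenvalue of its Hessian. Clearing the denominator leads to
\begin{equation}\label{main}
\Delta_\infty u=|Du|^2\quad\text{in $\Omega$},\qquad
u=g\quad\text{on $\partial\Omega$}.
\end{equation}
Uniqueness is lost in the process. For instance, when $\Omega=(-1,1)$
and $g=0$, both $0$ and $\frac12(x^2-1)$ solve (\ref{main}).

Problem (\ref{main}) also belongs to Aronsson's calculus of variations
in $L^\infty$ [A]. Write
$$
H(p,z)=\tfrac12|p|^2-z,\qquad H[u]=H(Du,u).
$$
A function $w\in W^{1,\infty}_{loc}(\Omega)$ is an {\it absolute
minimizer} if
$$
\esssup_V H[w]\leq\esssup_V H[f]
$$
whenever $V\Subset\Omega$ is open, $f\in W^{1,\infty}(V)$ and $f=w$ on
$\partial V$. The equation in (\ref{main}) is the Aronsson equation of
this variational problem. Our purpose is to reprove the following
result, which is Theorem 1.1 of [Y].

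\begin{theorem}[Yu]\label{thm}
For every $g\in W^{1,\infty}(\Omega)$ there is exactly one absolute
minimizer equal to $g$ on $\partial\Omega$. It is the maximal viscosity
solution of {\rm(\ref{main})}. The minimal viscosity solution of
{\rm(\ref{main})} is the continuum value function.
\end{theorem}

The only earlier proof known to us is the one in [Y]. Its comparison
argument combines sup-convolution, the theorem on sums [CIL], the
subdifferential of a semiconvex function of translations (following
Barles--Busca [BB]) and a Harnack inequality. It quotes [C] for the
fact that absolute minimizers solve the equation, and it deduces their
existence from [BJW] through an auxiliary Hamiltonian. The proof below
uses none of these. Comparison rests on one inequality, obtained by
testing with a radial parabola. Existence is proved directly for $H$,
from standard facts about Sobolev spaces.

We keep Yu's overall plan: multiply a subsolution by a number larger
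than $1$, show that it is constant near the points where comparison
fails, and then exclude wells and flat pieces. Maxima over balls were
used by Armstrong and Smart to reprove Jensen's uniqueness theorem [J]
in [AS1], and to treat (\ref{game}) in [AS2]. Our Lemma \ref{balls} is
a version of their inequality, and of comparison with linear and
quadratic cones [CEG], [PSSW], [LW]. Their argument does not apply
unchanged to (\ref{main}), because the inequality for (\ref{game})
fails where a subsolution of (\ref{main}) is flat. In the related work
[ACJS], flat regions are removed by a patching construction. Here we
simply subtract $\epsilon|x-y|$ when doubling the variables. This
forces both functions to have positive slope exactly where the
inequality is needed.

The remaining ingredients adapt known arguments. Lemma \ref{aronsson}
is a special case of [C] (see also [BJW]), proved here by the familiar
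device of fitting a cone to the test function (see [ACJ]). The
existence proof is the usual approximation by integral functionals
[BJW], in the exponential form of Evans [E]; a similar truncation
argument appears in [TY]. No lower bound on $H$ is needed, since the
quadratic term in $H$ dominates the linear one.

\vspace{2mm}

{\bf Outline.} Section 2 contains the proof of Theorem \ref{thm}. In
Section 3 we read off Yu's description of the other solutions.

\vspace{2mm}

{\bf Notations.} $B_r(z)$ is the open ball with center $z$ and radius
$r$, and $\bar B_r(z)=\{x:|x-z|\leq r\}$. We write $t_+=\max\{t,0\}$,
and $V\Subset\Omega$ if $\bar V$ is a compact subset of $\Omega$. The
phrase ``$u=v$ on $\partial V$'' means that $u-v$ tends to $0$ at
$\partial V$, so no regularity of the boundary is required. For
$u\in C(\Omega)$ and $\tau\in\R$, the inequality
$\Delta_\infty u\geq\tau|Du|^2$ means that
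$\Delta_\infty\phi\geq\tau|D\phi|^2$ at every local maximum point of
$u-\phi$, for every $\phi$ that is $C^2$ near that point. The opposite
inequality is defined with local minima. For $\tau=1$ we speak of
{\it subsolutions} and {\it supersolutions}.

A function has a {\it flat piece} if it is constant on a nonempty open
set. It has a {\it well} if, for some nonempty open $V\Subset\Omega$
and some constant $c$, it is less than $c$ in $V$ and equal to $c$ on
$\partial V$.

\section{Proofs}

We begin with the inequality for three concentric balls.

\begin{lemma}\label{balls}
Let $\tau\in\R$ and $\Delta_\infty u\geq\tau|Du|^2$ in $\Omega$. Let
$0<h\leq s$ and $\bar B_{s+h}(z)\subset\Omega$, and put
$a(t)=\max_{\bar B_t(z)}u$. If $a(s+h)-a(s-h)>2|\tau|h^2$, then
$$
a(s+h)+a(s-h)-2a(s)\geq\tau h^2.
$$
\end{lemma}

\proof For $\mu<\tau$, let $q$ be the polynomial with $q''=\mu$ and
$q(s\pm h)=a(s\pm h)$. The hypothesis says that $q'(s)>|\tau|h$. Hence
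$q'>0$ on $[s-h,s+h]$ when $\mu$ is close to $\tau$. In the annulus
$s-h<|x-z|<s+h$, the function $\phi(x)=q(|x-z|)$ then satisfies
$$
\Delta_\infty\phi=\mu|D\phi|^2<\tau|D\phi|^2,
$$
so $u-\phi$ has no local maximum there. Since $u\leq\phi$ on the
boundary of the annulus, $u\leq\phi$ inside it. As $q$ is increasing,
$$
2a(s)\leq2q(s)=a(s+h)+a(s-h)-\mu h^2.
$$
Let $\mu\to\tau$. \qed

The key lemma describes the only way in which comparison can fail.

\begin{lemma}\label{key}
Let $u$ be a subsolution and $v$ a supersolution in $\Omega$, with
$u=v$ on $\partial\Omega$. If $u>v$ at some point, then $u$ has a flat
piece and $v$ has a well.
\end{lemma}

\proof Replacing $\Omega$ by $\{u-v>\eta\}$ for a small $\eta>0$, we
may assume that $u,v\in C(\bar\Omega)$ and
$\max_{\bar\Omega}(u-v)>\max_{\partial\Omega}(u-v)$. Fix $\lambda>1$
so close to $1$ that
$$
M:=\max_{\bar\Omega}(\lambda u-v)>\max_{\partial\Omega}(\lambda u-v).
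$$
By uniform continuity there is $r>0$ such that, for
$x,y\in\bar\Omega$,
\begin{equation}\label{inside}
|x-y|\leq r\ \text{ and }\ \lambda u(x)-v(y)\geq M
\quad\Longrightarrow\quad\bar B_{2r}(x)\subset\Omega.
\end{equation}
We claim that
\begin{equation}\label{claim}
\lambda u(x)-v(y)\leq M\quad\text{whenever $x,y\in\bar\Omega$ and
$|x-y|\leq r$}.
\end{equation}
Otherwise, for some $\epsilon>0$,
$$
N:=\max_{x,y\in\bar\Omega,\ |x-y|\leq r}
\big(\lambda u(x)-v(y)-\epsilon|x-y|\big)>M.
$$
A maximizing pair $(x,y)$ has $x\neq y$, because $N>M$. Put
$z=\frac12(x+y)$ and $s=\frac12|x-y|$. Then
$\bar B_{2s}(z)\subset\Omega$ by (\ref{inside}). For $0\leq t\leq2s$
let
$$
a(t)=\max_{\bar B_t(z)}\lambda u,\qquad b(t)=\max_{\bar B_t(z)}(-v).
$$
A point of $\bar B_t(z)$ and a point of $\bar B_{t'}(z)$ are at most
$t+t'$ apart, so
\begin{equation}\label{ab}
a(t)+b(t')\leq N+\epsilon(t+t')\quad\text{if $t+t'\leq2s$}.
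\end{equation}
The pair $(x,y)$ shows that equality holds for $t=t'=s$.

Fix $0<h<\min\{s,\epsilon/(2\lambda)\}$. Taking $(t,t')=(s-h,s)$ in
(\ref{ab}) gives
$$
a(s+h)-a(s-h)\geq a(s)-a(s-h)\geq\epsilon h>2\lambda h^2,
$$
and the same holds for $b$. Now $\lambda u$ satisfies the differential
inequality of Lemma \ref{balls} with $\tau=\lambda$, and $-v$ satisfies
it with $\tau=-1$. Adding the two conclusions of that lemma, we get
$$
\big[a(s+h)+b(s-h)\big]+\big[a(s-h)+b(s+h)\big]
\geq2\big[a(s)+b(s)\big]+(\lambda-1)h^2.
$$
But by (\ref{ab}), each bracket on the left is at most $a(s)+b(s)$.
This contradiction proves (\ref{claim}).

Next, let $x_0$ be any maximum point of $\lambda u-v$. By
(\ref{inside}), and (\ref{claim}) with $y=x_0$, we have
$u\leq u(x_0)$ in $B_r(x_0)\Subset\Omega$. Suppose that $u(z)<u(x_0)$
at a point with $s=|z-x_0|<r/3$. The maxima of $u$ over the balls about
$z$ of radii $0,s,2s$ are then $u(z),u(x_0),u(x_0)$, contrary to Lemma
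\ref{balls} with $\tau=0$ and $h=s$. So $u$ is constant in
$B_{r/3}(x_0)$.

By compactness, these balls cover $\{\lambda u-v\geq M'\}$ for some
$M'<M$. Let $V$ be a component of $\{\lambda u-v>M'\}$. Then
$V\Subset\Omega$, and $u$ is locally constant, hence constant, in $V$.
With $c=\lambda u|_V-M'$, we have $v<c$ in $V$ and $v=c$ on
$\partial V$. \qed

The last lemma is known [C]. We prove it to keep the paper
self-contained.

\begin{lemma}\label{aronsson}
An absolute minimizer $w$ is both a subsolution and a supersolution.
\end{lemma}

\proof If not, there are $\sigma\in\{1,-1\}$, a point $x_0$ and a $C^2$
function $\phi$ such that $\sigma(\phi-w)\geq0$ near $x_0$, with
equality at $x_0$, and $\sigma(|D\phi|^2-\Delta_\infty\phi)(x_0)>0$. In
particular $p=D\phi(x_0)\neq0$. Adding a constant to $w$ and $\phi$, we
may assume that $w(x_0)=\frac12|p|^2$. For $\rho>0$ put
$$
e=p/|p|,\qquad z=x_0-\sigma\rho e,\qquad
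\ell(x)=|p|+\sigma(|x-z|-\rho).
$$
At $x_0$, the functions $\frac12\ell^2$ and $\phi$ have the same value
and gradient, and
$$
\sigma D^2\big(\tfrac12\ell^2-\phi\big)(x_0)
=\sigma\big(e\otimes e-D^2\phi(x_0)\big)
+\frac{|p|}{\rho}\,(I-e\otimes e).
$$
The first term on the right is positive in the direction $e$, so we can
fix $\rho$ small enough that the sum is positive definite. Then there
is a ball $B\Subset\Omega$ centered at $x_0$, with $z\notin\bar B$,
such that $w$ and $\ell$ are positive on $\bar B$ and $W=\sqrt{2w}$
satisfies
$$
\sigma(\ell-W)>0\quad\text{on $\bar B\setminus\{x_0\}$},\qquad
W(x_0)=\ell(x_0).
$$
For small $\delta>0$ we have
$V:=\{x\in B:\sigma(\ell-W)<\delta\}\Subset B$, and
$W=\ell-\sigma\delta$ on $\partial V$. The competitor
$f=\frac12(\ell-\sigma\delta)^2$ has $H[f]=0$. Hence $H[w]\leq0$, that
is, $|DW|\leq1$, a.e.\ in $V$. However, if $y$ is the first point at
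which the segment from $x_0$ to $z$ meets $\partial V$, then
$$
\sigma\big(W(x_0)-W(y)\big)=\sigma\big(\ell(x_0)-\ell(y)\big)+\delta
=|x_0-y|+\delta.
$$
This is a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{thm}.}
{\it Step I: an absolute minimizer exists.} Let
$X=g+W^{1,2n}_0(\Omega)$. Apply Morrey's inequality to $u-g$, extended
by zero. It shows that every $u\in X$ is continuous and equals $g$ on
$\partial\Omega$, and that bounded sequences in $X$ have subsequences
converging weakly and uniformly. For $m=1,2,\dots$ define
$$
I_m(u)=\int_\Omega e^{mH[u]}\,dx,\qquad u\in X.
$$
Let $k_0=\esssup_\Omega H[g]$. If $I_m(u)\leq I_m(g)$, then
$\int_\Omega e^{m(H[u]-k_0)}\,dx\leq|\Omega|$. Since
$t_+^n\leq n!\,e^{mt}$, this bounds $(H[u]-k_0)_+$ in $L^n$. Using
$|Du|^2=2H[u]+2u$ and Poincar\'e's inequality for $u-g$, we obtain
$$
\|Du\|_{L^{2n}}^2\leq C+2\|u\|_{L^n}\leq C'(1+\|Du\|_{L^{2n}}),
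$$
with constants independent of $m$. So all such $u$ lie in one bounded
subset of $X$. As $H$ is convex in $(p,z)$, the functional $I_m$ is
convex. It is lower semicontinuous by Fatou's lemma, and therefore
weakly so. Thus it has a minimizer $u_m$. We pass to a subsequence
along which $u_m\to w\in X$ weakly and uniformly.

For any open $A\subset\Omega$ and any $k\in\R$,
\begin{equation}\label{limit}
\int_Ae^{m(H[u_m]-k)}\,dx\leq|\Omega|\ \text{ for all large $m$}
\quad\Longrightarrow\quad H[w]\leq k\ \text{ a.e.\ in $A$}.
\end{equation}
Indeed, $mt_+\leq e^{mt}$ gives $\int_A(H[u_m]-k)_+\,dx\to0$, and this
functional is also convex and weakly lower semicontinuous. Taking
$A=\Omega$ and $k=k_0$ shows that $w\in W^{1,\infty}(\Omega)$.

Now let $V\Subset\Omega$ be open, let $f\in W^{1,\infty}(V)$ equal $w$
on $\partial V$, and put $k=\esssup_VH[f]$. Given $\delta>0$, for large
$m$ we have
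$$
A:=\{x\in V:|w-f|>2\delta\}\ \subset\
A_m:=\{x\in V:|u_m-f|>\delta\}\ \Subset\ V.
$$
Within $V$, truncate $u_m$ from below by $f-\delta$ and from above by
$f+\delta$. This changes $u_m$ only on $A_m$, and produces an element
of $X$ with $H\leq k+\delta$ a.e.\ in $A_m$. The minimality of $u_m$
therefore gives
$$
\int_{A_m}e^{m(H[u_m]-k-\delta)}\,dx\leq|\Omega|.
$$
By (\ref{limit}), $H[w]\leq k+\delta$ a.e.\ in $A$. Letting
$\delta\to0$, we get $H[w]\leq k$ a.e.\ where $w\neq f$. Almost
everywhere on $\{w=f\}$ we have $Dw=Df$, so $H[w]\leq k$ there too.
Hence $w$ is an absolute minimizer.

\vspace{2mm}

{\it Step II: maximality and uniqueness.} Let $w$ be any absolute
minimizer equal to $g$ on $\partial\Omega$. It solves (\ref{main}) by
Lemma \ref{aronsson}. If $V\Subset\Omega$ and $w=c$ on $\partial V$,
the competitor $f\equiv c$ gives $-w\leq H[w]\leq-c$ a.e.\ in $V$. So
$w$ has no well. By Lemma \ref{key}, every solution of (\ref{main})
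lies below $w$. Thus $w$ is the maximal solution, and in particular it
is unique.

\vspace{2mm}

{\it Step III: minimality.} Let $u$ be the continuum value function. It
solves (\ref{main}): for a test function with $D\phi\neq0$ we multiply
by $|D\phi|^2$, and if $D\phi=0$ both sides of the equation vanish. It
has no flat piece, since a constant test function in (\ref{game}) would
give $0\geq1$. By Lemma \ref{key}, $u$ lies below every solution of
(\ref{main}). \qed

\section{Other solutions of (\ref{main})}

Lemma \ref{key} also yields Theorem 3.1 of [Y]. We take $g$ continuous
on $\bar\Omega$, so that the continuum value function exists by [PSSW].
In [Y], a well of $u$ is an open set $U$ with
$\min_{\bar U}u<\min_{\partial U}u$. Taking $V=\{x\in U:u<c\}$, with
$c$ strictly between these two numbers, shows that the two definitions
agree.

\begin{theorem}[Yu]
A viscosity solution $u$ of {\rm(\ref{main})} is the absolute minimizer
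exactly when it has no well. It is the continuum value function exactly
when it has no flat piece.
\end{theorem}

\proof Steps II and III show that the absolute minimizer has no well
and that the value function has no flat piece. Conversely, by Lemma
\ref{key}, a solution without wells is maximal and a solution without
flat pieces is minimal. Theorem \ref{thm} identifies these two
solutions. \qed

\begin{thebibliography}{PSSW}
\small

\bibitem[ACJS]{ACJS} S. N. Armstrong, M. G. Crandall, V. Julin,
C. K. Smart, Convexity criteria and uniqueness of absolutely minimizing
functions, Arch. Ration. Mech. Anal. 200 (2011), 405--443.

\bibitem[AS1]{AS1} S. N. Armstrong, C. K. Smart, An easy proof of
Jensen's theorem on the uniqueness of infinity harmonic functions,
Calc. Var. Partial Differential Equations 37 (2010), 381--384.

\bibitem[AS2]{AS2} S. N. Armstrong, C. K. Smart, A finite difference
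approach to the infinity Laplace equation and tug-of-war games, Trans.
Amer. Math. Soc. 364 (2012), 595--636.

\bibitem[A]{A} G. Aronsson, Minimization problems for the functional
$\sup_xF(x,f(x),f'(x))$, Ark. Mat. 6 (1965), 33--53.

\bibitem[ACJ]{ACJ} G. Aronsson, M. G. Crandall, P. Juutinen, A tour of
the theory of absolutely minimizing functions, Bull. Amer. Math. Soc.
41 (2004), 439--505.

\bibitem[BB]{BB} G. Barles, J. Busca, Existence and comparison results
for fully nonlinear degenerate elliptic equations without zeroth-order
term, Comm. Partial Differential Equations 26 (2001), 2323--2337.

\bibitem[BJW]{BJW} E. N. Barron, R. R. Jensen, C. Y. Wang, The Euler
equation and absolute minimizers of $L^\infty$ functionals, Arch.
Ration. Mech. Anal. 157 (2001), 255--283.

\bibitem[C]{C} M. G. Crandall, An efficient derivation of the Aronsson
equation, Arch. Ration. Mech. Anal. 167 (2003), 271--279.

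\bibitem[CEG]{CEG} M. G. Crandall, L. C. Evans, R. F. Gariepy, Optimal
Lipschitz extensions and the infinity Laplacian, Calc. Var. Partial
Differential Equations 13 (2001), 123--139.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide
to viscosity solutions of second order partial differential equations,
Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[E]{E} L. C. Evans, Some new PDE methods for weak KAM theory,
Calc. Var. Partial Differential Equations 17 (2003), 159--177.

\bibitem[J]{J} R. Jensen, Uniqueness of Lipschitz extensions:
minimizing the sup norm of the gradient, Arch. Ration. Mech. Anal. 123
(1993), 51--74.

\bibitem[LW]{LW} G. Lu, P. Wang, A PDE perspective of the normalized
infinity Laplacian, Comm. Partial Differential Equations 33 (2008),
1788--1817.

\bibitem[PSSW]{PSSW} Y. Peres, O. Schramm, S. Sheffield, D. B. Wilson,
Tug-of-war and the infinity Laplacian, J. Amer. Math. Soc. 22 (2009),
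167--210.

\bibitem[TY]{TY} H. V. Tran, Y. Yu, $L^\infty$ variational
approximation of the Aubry set, arXiv:2609.01557.

\bibitem[Y]{Y} Y. Yu, Maximal and minimal solutions of an Aronsson
equation: $L^\infty$ variational problems versus the game theory, Calc.
Var. Partial Differential Equations 37 (2010), 63--74; arXiv:0906.0625.

\end{thebibliography}
\end{document}
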